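\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\f}{\mathfrak{f}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tors}{Tors}

\title[Bordism classes of collapsing manifolds]{Bordism classes of collapsing manifolds\\ and a vanishing theorem for F-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the oriented bordism classes which contain a manifold that collapses with bounded sectional curvature. They are exactly the classes of even Euler characteristic. From dimension five on, the representative can be chosen simply connected. After inverting two, every Spin bordism class contains a collapsing manifold as well.

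Pontryagin classes do become obstructions when the orbits of the collapse are large. On a manifold with an F-structure of cohomogeneity $q$, the real Pontryagin ring vanishes above degree $2q$. This bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}

A closed manifold \emph{collapses with bounded curvature} if it has a sequence of metrics with $|\sec|\le 1$ whose injectivity radii tend to zero uniformly. Cheeger and Gromov \cite{CG1}, \cite{CG2} proved that this happens if and only if the manifold has an F-structure of positive rank. Such a structure is a system of commuting local torus actions without common fixed points. They also showed that the Euler characteristic of such a manifold is zero.

The situation for the other characteristic numbers is less clear. If the volumes tend to zero as well, then all Pontryagin numbers vanish by Chern--Weil theory. But Januszkiewicz glued two complex projective spaces at the fixed points of their torus actions and obtained a collapsing manifold of signature two \cite[Example 1.9]{CG1}. Later Paternain and Petean \cite{PP} studied F-structures with fixed points and their behaviour under surgery. These give collapse with a lower curvature bound, but in general not with a two-sided one.

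This leaves the problem of finding all restrictions which collapse with bounded curvature places on characteristic numbers. We know of no earlier solution. Our first theorem solves it for oriented manifolds.

\begin{theorem}\label{thm:SO}
Let $M$ be a closed oriented manifold of dimension $n\ge 1$. Then the following are equivalent:
\begin{enumerate}
\item The Euler characteristic of $M$ is even.
\item $M$ is oriented bordant to a manifold $M'$ which collapses with bounded curvature.
\end{enumerate}
If these conditions hold and $n\ge 5$, then $M'$ can be chosen connected and simply connected.
\end{theorem}

Condition (1) is automatic unless $4$ divides $n$. In that case it says that the signature is even.

For Spin manifolds one might expect more restrictions, because a non-trivial circle action forces the $\hat A$-genus to vanish \cite{AH}. Away from the prime two there are none.

\begin{theorem}\label{thm:Spin}
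Let $M$ be a closed Spin manifold of positive dimension. Then, for some $k\ge 0$, the class $2^k[M]\in\Omega_*^{Spin}$ contains a manifold which collapses with bounded curvature.
\end{theorem}

Next we take the size of the orbits into account. The \emph{cohomogeneity} of an F-structure is the largest codimension of the principal orbits of its local tori. We prove the following analogue of Bott's vanishing theorem for foliations \cite{Bott2}. The orbits may be singular, and the dimension of the acting torus may change from place to place.

\begin{theorem}\label{thm:vanish}
Let $M$ be a closed manifold with an F-structure of cohomogeneity $q$. Then every monomial of degree greater than $2q$ in the real Pontryagin classes of $M$ vanishes.
\end{theorem}

Commutativity of the local groups is essential here, as the homogeneous space $\C P^2$ shows. Together with our constructions, the theorem gives an exact threshold at half the dimension.

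\begin{cor}\label{cor:threshold}
Let $M$ be a closed oriented manifold of dimension $4k>0$.
\begin{enumerate}
\item If $M$ has an F-structure of cohomogeneity less than $2k$, then all its Pontryagin numbers vanish.
\item If the signature of $M$ is even, then some manifold with the same Pontryagin numbers has an F-structure of positive rank and cohomogeneity $2k$.
\end{enumerate}
\end{cor}

For the existence results we choose generators of the bordism rings whose local torus actions have only isolated fixed points. Then we cancel these points in pairs, as Januszkiewicz did. For the vanishing theorem we construct a connection whose curvature is zero along all orbits.

Two questions are not settled here. We do not determine the least $k$ in Theorem~\ref{thm:Spin}. Moreover, our existence results concern bordism classes. They do not answer the question from \cite{PP} whether every closed simply connected manifold of dimension at least five has an F-structure.

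Section~\ref{sec:F} contains the definitions and the cancellation of fixed points. In Sections~\ref{sec:SO} and~\ref{sec:Spin} we apply it to oriented and Spin bordism. In Section~\ref{sec:pi1} we kill the fundamental group. Theorem~\ref{thm:vanish} is proved in Section~\ref{sec:vanish}.

\section{F-structures with isolated fixed points}\label{sec:F}

We use the description of F-structures by charts, as in \cite{PP}.

\begin{definition}
An \emph{F-structure} on a closed manifold $M$ consists of an open cover $U_1,\dots,U_N$, finite Galois coverings $\tilde U_i\to U_i$, and a smooth action of a torus $T_i$ on each $\tilde U_i$ which is normalized by the deck group.

For a set $I$ of indices put $U_I=\bigcap_{i\in I}U_i$, and let $\tilde U_I\to U_I$ be the fiber product of the coverings. It is required that the actions of the $T_i$, $i\in I$, preserve the preimages of $U_I$ and lift to commuting actions on $\tilde U_I$.

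If all coverings are trivial, we speak of a \emph{T-structure}.
\end{definition}

We write $T_I=\prod_{i\in I}T_i$. Together with the deck group, it generates a compact Lie group $G_I$ of diffeomorphisms of $\tilde U_I$, whose identity component is a torus. For $x\in U_I$ let $O_I(x)\subset U_I$ be the image of the $G_I$-orbit over $x$. The generating vector fields of $T_I$ form a locally constant sheaf $\f_I$ of commuting vector fields on $U_I$.

Put $J(x)=\{i: x\in U_i\}$. The \emph{rank} of the structure is the least dimension of an orbit $O_{J(x)}(x)$. Points with zero-dimensional orbit are called \emph{fixed points}. The \emph{cohomogeneity} is
\[
q=\max_{x\in M}\bigl(\dim M-\dim (\f_{J(x)})_x\bigr).
\]
Note that the dimension of the stalk $(\f_I)_x$ equals the dimension of the principal $T_I$-orbits near $x$.

A product of two manifolds with T-structures has the T-structure with charts $(U_i\times U_j',T_i\times T_j')$.

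\begin{definition}
A T-structure on a $2m$-dimensional manifold is \emph{simple} if it has finitely many fixed points, and each of them is the center of a closed ball $D\cong D(\C^m)$ with the following property. For every $i$, either $U_i$ is disjoint from $D$, or $U_i$ contains $D$ and $T_i$ acts on $D$ through a homomorphism to the diagonal torus $T^m\subset U(m)$.
\end{definition}

A torus action with finitely many fixed points on an even-dimensional manifold is a simple T-structure. Disjoint unions and products of simple T-structures are simple. The next lemma is the gluing from \cite[Example 1.9]{CG1} in the form in which we need it.

\begin{lemma}\label{lem:cancel}
Let $M^{2m}$, $m\ge1$, be a closed oriented or Spin manifold with a simple T-structure which has an even number of fixed points. Then $M$ is oriented or Spin bordant, respectively, to a manifold with a T-structure of positive rank.
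\end{lemma}

\begin{proof}
Choose the balls disjoint and group the fixed points in pairs. For each pair, remove a smaller concentric open ball from each of the two balls. Identify the two new boundary spheres by the identity or by
\[
(z_1,z_2,\dots,z_m)\mapsto(\bar z_1,z_2,\dots,z_m).
\]
One of these two choices is compatible with the orientation. The operation is a zero-dimensional surgery, so it preserves the oriented or Spin bordism class.

Both gluing maps normalize $T^m$. Hence the remaining parts of the two balls form a cylinder $S^{2m-1}\times[-2,2]$, on which $T^m$ acts without fixed points. We call it a \emph{neck}.

Delete $S^{2m-1}\times[-\frac12,\frac12]$ from all old charts, and add the chart $S^{2m-1}\times(-1,1)$ with its $T^m$-action. On each side of the neck the old tori act through $T^m$. So the overlaps are invariant and the actions commute on them. No fixed point is left.
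\end{proof}

\section{The oriented case}\label{sec:SO}

We use the following facts about $\Omega_*^{SO}$.

First, the map $\Omega_*^U\to\Omega_*^{SO}/\Tors$ is onto by a theorem of Milnor (see \cite[Chapter IX]{Stong}). Buchstaber and Ray \cite{BR} found ring generators of $\Omega_*^U$ whose underlying manifolds are smooth projective toric varieties. In fact they are iterated projectivizations of sums of line bundles. Therefore:
\begin{itemize}
\item[(A)] Modulo torsion, every class in $\Omega^{SO}_{4k}$ is represented by a disjoint union of suitably oriented smooth projective toric varieties.
\end{itemize}
Each of these has an effective $T^{2k}$-action with finitely many fixed points.

Second, the torsion was determined by Wall \cite{Wall}. Let
\[
P(a,b)=(S^a\times\C P^b)/\bigl((x,z)\sim(-x,\bar z)\bigr)
\]
be the Dold manifold. A reflection of $S^a$ induces an involution of $P(a,b)$. Let $Q(a,b)\to S^1$ be its mapping torus. Wall's results give:
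\begin{itemize}
\item[(B)] The ideal $\Tors\subset\Omega_*^{SO}$ is generated by fibers of maps
\[
Q(a_1,b_1)\times\dots\times Q(a_l,b_l)\longrightarrow (S^1)^l\longrightarrow S^1,
\]
where $l\ge1$, the $a_i$ are odd, the $b_i$ are even, and the second map is multiplication.
\end{itemize}

\begin{lemma}\label{lem:circle}
Every class in $\Omega_n^{SO}$, $n\ge1$, contains a manifold with a circle action which has finitely many fixed points and is effective on each component.
\end{lemma}

\begin{proof}
On a toric variety we use a generic circle subgroup of the torus.

The generators in (B) have circle actions without fixed points. Indeed, for $l=1$ the generator is $P(a,b)$ with $a$ odd. The Hopf action on $S^a$ descends to it. For $l\ge2$ the generator is a flat bundle with finite monodromy over a torus of dimension $l-1$. The horizontal lift of the flow of a circle subgroup of this torus is periodic and has no fixed points.

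The product of such a generator with an arbitrary manifold again has a circle action without fixed points. Finally, on each component we divide the circle by the kernel of the action.
\end{proof}

\begin{proof}[Proof of the equivalence in Theorem~\ref{thm:SO}]
The parity of the Euler characteristic is a bordism invariant, and a collapsing manifold has Euler characteristic zero. So (2) implies (1).

Conversely, choose a representative as in Lemma~\ref{lem:circle}. Its number of fixed points equals its Euler characteristic, so it is even. If it is zero, the action itself is a T-structure of positive rank. Otherwise $n$ is even and we apply Lemma~\ref{lem:cancel}. In both cases the manifold obtained collapses by \cite{CG1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Part (1) is a special case of Theorem~\ref{thm:vanish}.

For part (2), use (A) to find a union of toric varieties with the same Pontryagin numbers as $M$. Its signature is even. Hence so are its Euler characteristic and its number of fixed points. Apply Lemma~\ref{lem:cancel} to the $T^{2k}$-action. All stalks of the resulting structure have dimension $2k$.
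\end{proof}

\section{The Spin case}\label{sec:Spin}

Because of the theorem of Atiyah and Hirzebruch, one generator without a global action is needed. The T-structure in the next lemma is the one used for elliptic surfaces in \cite{PP}.

\begin{lemma}\label{lem:K3}
The K3 surface has a simple T-structure.
\end{lemma}

\begin{proof}
Choose an elliptic fibration $K3\to\C P^1$ with a section, whose singular fibers are $24$ nodal curves. Over a disc without critical values, $T^2$ acts by fiberwise translations.

Over a small disc around a critical value, the smooth fibers have the form $\C^*/s^{\Z}$, where $s$ is a coordinate on the disc. The translation action of $\C^*$ extends over the singular fiber \cite{Kodaira}. The only fixed point of $S^1\subset\C^*$ is the node.

Cover $\C P^1$ by finitely many discs of these two kinds, in such a way that each critical value has a neighborhood which meets only one disc. Translations commute, and the circle actions are linear near the nodes. So we get a simple T-structure.
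\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Spin}]
Put $\Omega=\Omega_*^{Spin}[\frac12]$. This ring is concentrated in degrees divisible by four. Let $S\subset\Omega$ be the $\Z[\frac12]$-span of $1$ and the classes of manifolds with simple T-structures. It is a subring. We claim that $S=\Omega$.

By \cite{Stolz} and \cite{KS}, every Spin bordism class with vanishing $\alpha$-invariant contains an $\HP^2$-bundle with structure group $PSp(3)$ over a Spin manifold. So the kernel of $\hat A$ on $\Omega$ is the image of the $\Omega$-linear map
\[
\Omega^{Spin}_{*-8}(BPSp(3))[\tfrac12]\longrightarrow\Omega
\]
which takes total spaces.

The map $BSp(1)^3\to BPSp(3)$ is onto in homology with coefficients in $\Z[\frac12]$. Both homologies are free and concentrated in even degrees, so the Atiyah--Hirzebruch spectral sequences degenerate. It follows that $\ker\hat A$ is generated as an ideal by the total spaces of the bundles
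\[
\HP(\gamma_1\oplus\gamma_2\oplus\gamma_3)\longrightarrow \HP^{a}\times\HP^{b}\times\HP^{c},
\]
where the $\gamma_i$ are the tautological quaternionic line bundles.

The torus $T^{a+1}\times T^{b+1}\times T^{c+1}$ acts on such a total space. The base has finitely many fixed points. Over each of them the three lines have independent weights, so the fiber contains three fixed points. Hence these generators belong to $S$.

Now let $x\in\Omega$ have degree $4j>0$, and assume that $S$ contains all classes of lower degree. Since $\hat A(K3)=2$, the class $x-2^{-j}\hat A(x)[K3]^j$ lies in $\ker\hat A$. By the induction hypothesis it lies in $S$. So $x\in S$ by Lemma~\ref{lem:K3}. This proves the claim.

Therefore some $2^k[M]$ is represented by a manifold with a simple T-structure, or is zero. In the first case we take two copies, so that the number of fixed points is even, and apply Lemma~\ref{lem:cancel}. In the second case we take a torus with a bounding Spin structure.
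\end{proof}

\section{Simply connected representatives}\label{sec:pi1}

In this section we prove the last assertion of Theorem~\ref{thm:SO}. We use the device from \cite{PP} of exchanging one local action for a commuting one. Surgery creates new fixed points, and we have to remove them again.

\begin{lemma}\label{lem:sc}
For $n\ge5$, the manifold in Lemma~\ref{lem:circle} can be chosen connected and simply connected.
\end{lemma}

\begin{proof}
Add the null-bordant component $S^3\times S^{n-3}$, with the Hopf action on the first factor. Let $M_0$ be the union of the free orbits and $Q=M_0/S^1$. This is an oriented manifold of dimension at least four. It has finitely many components, with finitely generated fundamental groups. It contains a two-sphere on which the Euler class of $M_0\to Q$ is $\pm1$.

Make $Q$ connected and simply connected by surgeries on spheres of dimension zero and one which avoid this two-sphere. The circle bundle is trivial over these spheres. So the surgeries lift to $M_0$, and their traces lift to oriented bordisms.

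Afterwards $M_0$ is simply connected, because its Euler class is primitive. The action preserves the orientation, so the complement of $M_0$ has codimension at least two. Hence the whole manifold is simply connected.
\end{proof}

\begin{lemma}\label{lem:surgery}
Let $M^{2m}$, $m\ge3$, be connected and oriented, with a T-structure of positive rank. Assume that $M$ contains $S^1\times S^1\times D^{2m-2}$, and that this set meets only one chart, whose torus is a circle rotating the first factor. Let $\gamma=\{1\}\times S^1\times\{0\}$.

Then $M$ can be changed inside this set into an oriented bordant manifold which has a T-structure of positive rank and fundamental group $\pi_1(M)/\langle\langle\gamma\rangle\rangle$.
\end{lemma}

\begin{proof}
Let a second circle $\rho$ act on $D^{2m-2}=D(\C^{m-1})$ by scalar multiplication. Add the interior of the given set as a chart with this action. Delete $S^1\times S^1\times\frac12D^{2m-2}$ from the old chart. The fixed set is now the torus $S^1\times S^1\times\{0\}$, and only $\rho$ acts near it.

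Perform $\rho$-equivariant surgery on $\gamma$, using the product framing of its normal bundle $\R\oplus\C^{m-1}$. This kills $\gamma$. The fixed set becomes a two-sphere with trivial complex normal bundle.

Next form the equivariant connected sum, at a point of this sphere, with
\[
S(\R^2\oplus\C)\times S(\R^2\oplus\C^{m-2})=S^3\times S^{2m-3}.
\]
This manifold is simply connected and bounds. Its fixed set is a torus with trivial normal bundle $\C^{m-1}$.

So the new fixed set is a torus with an invariant neighborhood $T^2\times\C^{m-1}$. Add this neighborhood as a chart, with $T^2$ acting by translations. This action commutes with $\rho$, and no fixed point is left.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:SO}]
Start with a manifold as in Lemma~\ref{lem:sc} and call its circle action $\sigma$. If there are no fixed points we are done. Otherwise $n=2m\ge6$. Apply Lemma~\ref{lem:cancel}. The fundamental group of the result is free, with one generator for each neck. We move each generator into the position required by Lemma~\ref{lem:surgery}.

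Fix a neck. Choose a small tube $T^m\times\R^{m-1}$ around a free orbit in $S^{2m-1}$, and put
\[
A=T^m\times\R^{m-1}\times[-2,2].
\]
Near each end of $A$, the circle $\sigma$ acts freely as a subgroup of $T^m$.

In the orbit space of the free part of $\sigma$, join the two ends by an embedded one-handle which stays outside the necks. Attach it at each end along the product of a coordinate ball in $T^m/\sigma$ with $\R^{m-1}$. This is possible after shrinking the tube and, if necessary, reflecting one of the coordinate balls. The circle bundle over the handle has a trivialization which extends the given product trivializations at its ends.

Hence the interior of the union of $A$ and the preimage of the handle is a product $V=Y\times\R^{m-1}$. Here $Y$ is the interior of
\[
\bigl(T^m\times[-2,2]\bigr)\cup\bigl(S^1\times\R^{m-1}\times[0,1]\bigr).
\]
The set $V$ is invariant under the local actions, and they act on the factor $Y$ only. The sets $V$ of different necks can be chosen disjoint.

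Let $\gamma\subset Y$ be an embedded circle which runs once through the neck. Let $Y_0\subset Y$ be a compact neighborhood of $\gamma$ which contains $T^m\times[-\frac32,\frac32]$ and is $\sigma$-invariant where $\sigma$ is defined. Since $m\ge3$, we can let a new circle $\tau$ rotate two coordinates of $\R^{m-1}$. Let $C\cong S^1\times D^{m-2}$ be a closed tube around a free $\tau$-orbit in $\R^{m-1}$.

Add the chart $(V,\tau)$ and delete $Y_0\times C$ from the other charts. The result is a T-structure of positive rank, and only $\tau$ acts on $Y_0\times C$. By orientability, $\gamma\times S^1\subset Y_0\times C$ has a neighborhood as in Lemma~\ref{lem:surgery}. Applying that lemma once for each neck gives a simply connected manifold.
\end{proof}

\section{An obstruction to F-structures of small cohomogeneity}\label{sec:vanish}

Now we prove Theorem~\ref{thm:vanish}. As in Bott's work on vector fields \cite{Bott1}, we use the moment $\mu_X=L_X-\nabla_X$ of a connection $\nabla$. The moments cannot be made zero at singular orbits. We will arrange instead that they commute.

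At first we pass from the open cover to compact sets. For compact sets $K_i\subset U_i$ put $I(x)=\{i:x\in K_i\}$. We call the family $(K_i)$ \emph{saturated} if $I(x)\subset I(z)$ for all $z\in O_{I(x)}(x)$. Here $O_\emptyset(x)=\{x\}$. For a saturated family, $I$ is constant on $O_{I(x)}(x)$ by symmetry. Moreover, $I(y)\subset I(x)$ for all $y$ near this orbit.

\begin{lemma}\label{lem:sat}
Every family of compact sets $K_i^0\subset U_i$ is contained in a saturated family.
\end{lemma}

\begin{proof}
Define compact sets
\[
K_j^{s+1}=\bigcup_{I\ni j}O_I\Bigl(\bigcap_{i\in I}K_i^s\Bigr)\subset U_j,
\]
and let $I_s$ be the corresponding index functions. Then $I_{s+1}(y)$ is the union of the sets $I_s(x)$ with $y\in O_{I_s(x)}(x)$. Call a point \emph{bad at stage $s$} if the saturation condition for $(K_i^s)$ fails at it.

Let $y$ be bad at stage $s+1$. Then $I_{s+1}(y)$ equals none of the sets in this union. In particular it differs from $I_s(y)$. So one of the points $x$ satisfies $I_s(x)\not\subset I_s(y)$. This $x$ is bad at stage $s$, and $I_s(x)\subsetneq I_{s+1}(y)$.

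By induction, $|I_s(y)|>s$ whenever $y$ is bad at stage $s$. Hence there are no bad points at stage $N$.
\end{proof}

Let $n=\dim M$. Each $x$ has a compact neighborhood in $U_{J(x)}$ on which the stalks of $\f_{J(x)}$ have dimension at least $n-q$. Finitely many of these cover $M$. By Lemma~\ref{lem:sat}, there is therefore a saturated family $(K_i)$ with
\begin{equation}\label{eq:dim}
\dim(\f_{I(x)})_x\ge n-q\qquad\text{for all }x\in M.
\end{equation}
Choose a second saturated family $(K_i')$, with index function $I'$, such that $K_i$ lies in the interior of $K_i'$.

Fix a Riemannian metric. Choose $\delta>0$ below its injectivity radius, such that the $\delta$-neighborhood of $K_i$ lies in $K_i'$ for all $i$. Germs of $\f_{\{i\}}$ extend uniquely over $\delta$-balls centered in $K_i$. We use this without further mention.

By a \emph{tube} for $I$ at $x$ we mean the image in $M$ of a slice neighborhood $G_I\times_HW\subset\tilde U_I$ of the orbit over $x$. Here $H$ is an isotropy group and $W$ is an orthogonal $H$-representation. Since $G_I$ contains the deck group, $G_I$-equivariant constructions descend to the tube.

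The next lemma provides a map which retracts a neighborhood of each singular stratum into that stratum.

\begin{lemma}\label{lem:r}
There is a smooth map $r:M\to M$, homotopic to the identity and moving points by less than $\delta/2$, with the following properties.
\begin{enumerate}
\item On the $\delta/2$-neighborhood of $K_i$ we have $dr(X)=X\circ r$ for all local sections $X$ of $\f_{\{i\}}$.
\item If $X\in(\f_{I(x)})_x$ and $X(x)=0$, then $X\circ r$ vanishes near $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose points $x_1,\dots,x_l$ and tubes $V_a$ for $I'(x_a)$ at $x_a$, such that $I'(y)\subset I'(x_a)$ for $y\in V_a$. We may assume that the subtubes $\{|w|\le1\}$ cover $M$.

For each tube, decompose $W=W_0\oplus\bigoplus_\alpha W_\alpha$ into real isotypic components for the identity component of $H$. Here $W_0$ is the trivial one. The group $H$ permutes the $W_\alpha$. Let $\beta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,2]$ and equal to $0$ on $[3,\infty)$. The formula
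\[
r_a[g,w]=\Bigl[g,\;w_0+\sum_\alpha\bigl(1-\beta(|w|)\,\beta(|w_\alpha|/\epsilon)\bigr)w_\alpha\Bigr]
\]
defines an equivariant map. It descends to $V_a$, and we extend it by the identity. It is homotopic to the identity along paths of length $O(\epsilon)$.

Put $r=r_l\circ\dots\circ r_1$. Take $\epsilon$ so small that all partial composites move points by less than $\delta/2$ and send each subtube $\{|w|\le1\}$ into $\{|w|<2\}$.

Let $y\in K_i'$. If $y\in V_a$, then $i\in I'(x_a)$. Otherwise $r_a$ is the identity near $y$. In both cases $r_a$ preserves the local sections of $\f_{\{i\}}$ near $y$. This proves (1).

For (2), choose $a$ such that $x$ lies in the subtube $\{|w|\le 1\}$ of $V_a$. Then $I(x)\subset I'(x_a)$, so $X$ is a generating vector field on this tube. The point $x'=r_{a-1}\circ\dots\circ r_1(x)$ is a zero of $X$ with $|w|<2$. Near $x'$, the zero set of $X$ is given by the vanishing of some of the components $w_\alpha$. So $r_a$ maps a neighborhood of $x'$ into this zero set. The remaining maps send zeros of $X$ to zeros of $X$.
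\end{proof}

Put $E=r^*TM$. This bundle is isomorphic to $TM$. By Lemma~\ref{lem:r}(1), the local flow of $X\in(\f_{I(y)})_y$ commutes with $r$ near $y$. So it lifts to $E$ and defines a Lie derivative $L_X$ on local sections. These operators commute. For a connection $\nabla$ on $E$, the moment $\mu_X=L_X-\nabla_X$ is a local section of $\End(E)$.

Let $\mathfrak a_y\subset\End(E_y)=\End(T_{r(y)}M)$ be the space of linearizations at $r(y)$ of those germs of $\f_{J(r(y))}$ which vanish at $r(y)$. This is a vector space of pairwise commuting endomorphisms.

\begin{lemma}\label{lem:conn}
There is a connection $\nabla$ on $E$ such that
\begin{equation}\label{eq:good}
(L_X\nabla)_y=0\quad\text{and}\quad\mu_X(y)\in\mathfrak a_y
\end{equation}
for all $y\in M$ and all $X\in(\f_{I(y)})_y$.
\end{lemma}

\begin{proof}
Fix $x$, and put $I=I(x)$ and $G=G_I$. Choose a tube $V$ for $I$ at $x$ on which $I(y)\subset I$, and which lies within distance $\delta/2$ of $K_i$ for all $i\in I$.

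The identity component of $G$ is abelian. So the isotropy algebra $\mathfrak h\subset\mathfrak g$ is locally constant along the central orbit $G/H$. We extend it over the slice neighborhood by the projection to $G/H$. By Lemma~\ref{lem:r}(2) and compactness of the orbit, we may shrink $V$ so that $X\circ r=0$ on $V$ for all $X\in\mathfrak h$.

Averaging over $G$ gives a connection on $TM|_{U_I}$ which is invariant under $\f_I$. Since $r(V)\subset U_I$, it pulls back to an $\f_I$-invariant connection $\nabla^0$ on $E|_V$. The moment $\mu^0$ of $\nabla^0$ is the pullback of the moment on $TM$. At a zero of $X$, the latter is minus the linearization of $X$. Hence
\[
\mu_X^0(y)\in\mathfrak a_y\qquad\text{for }X\in\mathfrak h\text{ and }y\in V.
\]

Choose an invariant inner product on $\mathfrak g$. It identifies the tangent spaces of $G/H$ with $\mathfrak h^\perp$. Pulling back by the projection to $G/H$, we get an equivariant $\mathfrak g$-valued one-form $\theta$ on the slice neighborhood. For $X\in\mathfrak g$, its value $\theta(X)$ is the $\mathfrak h^\perp$-component of $X$. Put
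\[
\nabla^x_v=\nabla^0_v+\mu^0_{\theta(v)}.
\]
By equivariance this is a well-defined $\f_I$-invariant connection on $E|_V$. Its moment is $\mu^0_{X-\theta(X)}$, and $X-\theta(X)\in\mathfrak h$. So $\nabla^x$ satisfies \eqref{eq:good} at all points of $V$.

Choose an invariant bump function $f_x\ge0$ with compact support in $V$ and $f_x(x)>0$. Since $I(y)\subset I$ on $V$, we have $(Xf_x)(y)=0$ for every $y\in M$ and every $X\in(\f_{I(y)})_y$. Normalizing finitely many of the $f_x$ gives a partition of unity $(\phi_x)$ with the same property.

Put $\nabla=\sum\phi_x\nabla^x$. The first condition in \eqref{eq:good} holds because $(X\phi_x)(y)=0$. The second holds because $\mathfrak a_y$ is a vector space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
Let $R$ be the curvature of the connection from Lemma~\ref{lem:conn}. Take $X,X'\in(\f_{I(y)})_y$. Since $[X,X']=0$ and $[L_X,L_{X'}]=0$, we have
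\[
(L_X\nabla)_{X'}=[L_X,\nabla_{X'}]=-[L_X,\mu_{X'}].
\]
This endomorphism vanishes at $y$. Therefore, at $y$,
\[
R(X,X')=[L_X-\mu_X,\,L_{X'}-\mu_{X'}]=[\mu_X,\mu_{X'}]=0,
\]
because both moments lie in $\mathfrak a_y$.

So every matrix entry of $R_y$ is a two-form which restricts to zero on the tangent space $P_y$ of $O_{I(y)}(y)$. Such a form lies in the ideal of $\Lambda^*T_y^*M$ generated by the annihilator of $P_y$. If $\dim P_y\ge n-q$, then a product of more than $q$ such forms is zero.

The points with $\dim P_y\ge n-q$ are dense. Indeed, in a non-empty open set choose a point where $|I|$ is minimal. Then $I$ is constant near this point. There the principal $T_I$-orbits are dense, and by \eqref{eq:dim} they have dimension at least $n-q$.

A Pontryagin monomial of degree greater than $2q$ is represented by a homogeneous polynomial of degree greater than $q$ in the entries of $R$. This form vanishes on a dense set, and hence everywhere.
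\end{proof}

\begin{remark}
The bound $2q$ is attained for every even $q>0$ and in every dimension $n\ge2q$. By Corollary~\ref{cor:threshold}(2), there is a manifold $M^{2q}$ of signature two with a T-structure of positive rank and cohomogeneity $q$. Then $M\times T^{n-2q}$ also has such a structure, and it has a non-zero Pontryagin monomial of degree $2q$.
\end{remark}

\end{document}
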